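\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,float}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue!45!black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NN}{\mathbb N}
\title{\bfseries A Cubical Sweep for Higher-Dimensional Partitions:\\[3pt]A Short Proof of the Enumeration Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Write $p_d(n)$ for the number of $d$-dimensional partitions of $n$. Bal recently proved that, for fixed $d\ge3$, the values $p_d(0),\ldots,p_d(N)$ can be computed in $\exp\bigl(O_d(N^{(d-1)/(d+1)})\bigr)$ arithmetic operations. We give a short, self-contained proof with a different algorithm. It builds the diagram of a partition cell by cell along the shells $\max_i x_i=m$ and remembers only the weight and the last two shells. A diagram with at most $N$ cells meets each shell in $d+1$ partitions of one dimension lower, each of weight at most $N^{d/(d+1)}$, and the bound follows by counting these. The algorithm has no parameters. Its cost is $\exp\bigl(O(d^2N^{(d-1)/(d+1)})\bigr)$ bit operations, with an absolute implied constant.
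\end{abstract}

\section{Introduction}\label{sec:intro}
No product formula is known for the numbers $p_d(n)$ of $d$-dimensional partitions of weight $n$ once $d\ge3$. The one suggested by MacMahon \cite{MacMahon} already fails at $n=6$ \cite{AtkinEtAl}. For fixed $d$ one has $\log p_d(n)=\Theta_d(n^{d/(d+1)})$ \cite{BPA,Yeliussizov}, so listing the partitions soon becomes impossible, and one asks how much faster they can be counted.

Tables of these numbers were built up by Atkin, Bratley, Macdonald and McKay \cite{AtkinEtAl}, Knuth \cite{Knuth}, Mustonen and Rajesh \cite{MustonenRajesh}, Balakrishnan, Govindarajan and Prabhakar \cite{BGP}, and Graffeo, Monavari, Moschetti and Ricolfi \cite{GMMR}. Bal \cite{Bal} extended the tables considerably and proved that, for fixed $d\ge3$, the coefficients through weight $N$ can be computed in
\begin{equation}\label{eq:bal}
 \exp\Bigl(O_d\bigl(N^{\frac{d-1}{d+1}}\bigr)\Bigr)
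\end{equation}
arithmetic operations. His proof conditions on an interior slice and then recurses on coupled families of lower-dimensional partitions lying above prescribed floors. This yields \eqref{eq:bal} with an extra factor $\log(N+2)$ in the exponent \cite[Theorem~1.1]{Bal}. A second transfer, along interlacing diagonals, removes that factor \cite[Theorem~1.2]{Bal}.

Here we reach the same bound by one ordinary transfer computation, whose moving boundary is the surface of a growing cube. While the cube is small, its faces have room for few cells. Once it is large, each occupied cell on a face forces a long column of occupied cells behind it, so again there are few. The main result is the following.

\begin{theorem}[Cubical sweep]\label{thm:main}
There is an absolute constant $C$ such that, for all integers $d\ge2$ and $N\ge1$, the deterministic Algorithm~S of Section~\ref{sec:alg} computes $p_d(0),\ldots,p_d(N)$ exactly in at most
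\[
 \exp\Bigl(Cd^2N^{\frac{d-1}{d+1}}\Bigr)
\]
bit operations, and in particular in at most that many arithmetic operations.
\end{theorem}

Fixing $d\ge3$ gives \eqref{eq:bal}, and hence both of Bal's bounds. For solid partitions the cost is $\exp(O(\sqrt N))$. The dependence on $d$, which is left unspecified in \cite{Bal}, comes out of the proof with no further work.

The argument has three antecedents. That a slice far from the origin must be light is the ``forced smallness'' on which Bal's method rests. Advancing a boundary one site at a time, and merging configurations that agree along it, is the standard technique of Enting \cite{Enting} and Jensen \cite{Jensen} for lattice polygons and animals. The estimate for the number of partitions in Lemma~\ref{lem:growth} is known \cite{BPA,Yeliussizov}; the proof we include follows Yeliussizov \cite{Yeliussizov} and uses the encoding of Amanov and Yeliussizov \cite{AmanovYeliussizov}. No result of these papers is assumed.

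Section~\ref{sec:shells} proves the inequality for faces, and Section~\ref{sec:example} is a small example that can be skipped. Section~\ref{sec:alg} gives the algorithm and its exactness, Section~\ref{sec:complexity} bounds its cost, and Section~\ref{sec:discussion} compares it with Bal's method.

\section{Order ideals, shells and faces}\label{sec:shells}
Let $\NN=\{0,1,2,\ldots\}$. We order $\NN^k$ coordinatewise, call its points \emph{cells}, and write $e_i$ for the unit vectors. The \emph{lower neighbours} of a cell $x$ are the cells $x-e_i$ with $x_i>0$.

\begin{definition}[Partitions and ideals]
A \emph{$k$-dimensional partition} is a finitely supported function $\pi:\NN^k\to\NN$ that is nonincreasing in each variable. Its \emph{weight} is $|\pi|=\sum_x\pi(x)$. An \emph{ideal} is a finite set of cells that contains the lower neighbours of each of its members.
\end{definition}

The diagram $\{(x,z):0\le z<\pi(x)\}$ identifies the $k$-dimensional partitions of weight $n$ with the ideals of $\NN^{k+1}$ having $n$ cells. We therefore count ideals of $\NN^{d+1}$, and call $|I|$ the weight of $I$.

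\begin{definition}[Shells, traces and faces]
For $m\ge0$ the $m$th \emph{shell} is
\[
 S_m=\{x\in\NN^{d+1}:\max_i x_i=m\},
\]
and $S_{-1}=\varnothing$. The \emph{trace} of an ideal $I$ on $S_m$ is $I\cap S_m$. For $1\le i\le d+1$, the $i$th \emph{face} of this trace is the subset of $\{0,\ldots,m\}^d$ obtained by taking its cells with $x_i=m$ and deleting their $i$th coordinate.
\end{definition}

Every cell of $S_m$ has a coordinate equal to $m$, so a trace on $S_m$ is determined by its $d+1$ faces. Figure~\ref{fig:shell} shows the case of ordinary partitions.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.48,font=\small]
\fill[gray!15] (3,0) rectangle (4,4);
\fill[gray!15] (0,3) rectangle (4,4);
\fill[blue!35] (3,0) rectangle (4,3);
\fill[blue!12] (0,0) rectangle (3,3);
\fill[orange!40] (0,3) rectangle (2,4);
\foreach \y/\r in {0/7,1/5,2/4,3/2,4/2,5/1}{\draw (0,\y) grid (\r,\y+1);}
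\draw[very thick] (3,0)--(4,0)--(4,4)--(0,4)--(0,3)--(3,3)--cycle;
\node[anchor=west] at (4.1,3.7) {$S_3$};
\end{tikzpicture}
\caption{A Young diagram ($d=1$) meets $S_3$ in two faces, of three cells (dark blue) and two cells (orange). Neither has room for more than four cells, and the first forces the whole blue rectangle, of four times its size, into the diagram.}
\label{fig:shell}
\end{figure}

\begin{lemma}[Faces are small]\label{lem:face}
Let $I\subseteq\NN^{d+1}$ be an ideal with $|I|\le N$, and let $m\ge0$. Every face $F$ of $I\cap S_m$ is an ideal of $\NN^d$, and $|F|\le N^{d/(d+1)}$.
\end{lemma}
\begin{proof}
By symmetry we may take $F=\{y\in\{0,\ldots,m\}^d:(y,m)\in I\}$. This is an ideal because $I$ is, and $|F|\le(m+1)^d$. Also $F\times\{0,\ldots,m\}\subseteq I$, so $(m+1)|F|\le N$. Hence
\[
 |F|^{d+1}\le(m+1)^d\,|F|^d\le N^d.\qedhere
\]
\end{proof}

\section{Why inner shells can be forgotten: twenty-six solid partitions}\label{sec:example}
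We count the ideals of weight four in $\NN^4$, one shell at a time. Ten of them lie in $S_0\cup S_1=\{0,1\}^4$: four of the form $\{0,e_i,e_j,e_k\}$ and six squares $\{0,e_i,e_j,e_i+e_j\}$. The others contain exactly one cell of $S_2$, which must be some $2e_i$. For each $i$, adjoining $2e_i$ produces one ideal of weight three, $\{0,e_i,2e_i\}$, and three of weight four, $\{0,e_i,2e_i,e_j\}$ with $j\ne i$.

Cells beyond $S_2$ have no lower neighbours in $S_0\cup S_1$. From this point on, the last three ideals can therefore be stored as one record: trace $\{2e_i\}$, weight four, multiplicity three. In $S_3$ it remains only to adjoin $3e_i$ to the record of weight three. Thus $p_3(4)=10+4\cdot3+4\cdot1=26$.

\section{Algorithm S: sweeping the shells}\label{sec:alg}
The algorithm keeps a table $T$ of positive integers. A \emph{key} of the table is a pair $(A,n)$, where $n$ is the weight of the ideal built so far and $A$ is its part in the current and previous shells. An absent key has value zero.

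\begin{algorithm}[H]
\caption{Algorithm S, with input $d,N$}
\begin{algorithmic}[1]
\State Start with the single entry $T(\varnothing,0)=1$.
\For{$m=0,1,\ldots,N-1$}
 \For{each $x\in S_m$, in lexicographic order}
  \State\label{line:extend}\parbox[t]{.82\linewidth}{For every existing key $(A,n)$ such that $n<N$ and $A$ contains all lower neighbours of $x$, keep that entry and create $T(A\cup\{x\},n+1)=T(A,n)$.\strut}
 \EndFor
 \State\label{line:merge}Replace every key $(A,n)$ by $(A\cap S_m,n)$, adding the values of keys that coincide.
\EndFor
\State \Return $\sum_A T(A,n)$ for $n=0,\ldots,N$.
\end{algorithmic}
\end{algorithm}

In line~\ref{line:extend}, ``existing'' means present before $x$ is visited. No such key contains $x$, so nothing is overwritten.

\begin{proposition}[Exactness of Algorithm S]\label{prop:exact}
Before and after each visit in round $m$, with $Q$ the set of cells visited so far,
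\begin{equation}\label{eq:invariant}
 T(A,n)=\#\{\text{ideals }I\subseteq Q:\ |I|=n,\ I\cap(S_{m-1}\cup S_m)=A\}\qquad(0\le n\le N).
\end{equation}
The output is $p_d(0),\ldots,p_d(N)$.
\end{proposition}
\begin{proof}
At the start $Q=\varnothing$ and \eqref{eq:invariant} holds. Suppose it holds just before $x\in S_m$ is visited. A cell strictly above $x$ lies in $S_m$ or a later shell and is lexicographically later than $x$, so it is not in $Q$. The ideals in $Q\cup\{x\}$ are therefore the ideals $J\subseteq Q$, together with the sets $J\cup\{x\}$ for those $J$ that contain all lower neighbours of $x$. These neighbours lie in $S_{m-1}\cup S_m$, so the condition can be read from the key of $J$. Hence line~\ref{line:extend} preserves \eqref{eq:invariant}.

At the end of round $m$ no cell of $S_{m+1}$ has been visited, so $I\cap(S_m\cup S_{m+1})=I\cap S_m$ for every $I\subseteq Q$. Line~\ref{line:merge} thus turns \eqref{eq:invariant} for $m$ into \eqref{eq:invariant} for $m+1$.

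Finally $Q=\{0,\ldots,N-1\}^{d+1}$. This cube contains every ideal of weight at most $N$, since an ideal containing $x$ has at least $1+\max_i x_i$ cells. Summing \eqref{eq:invariant} over $A$ gives $p_d(n)$.
\end{proof}

\section{The complexity bound}\label{sec:complexity}
\subsection{The number of light partitions}
\begin{lemma}[Growth estimate; cf.\ \cite{BPA,Yeliussizov}]\label{lem:growth}
For $k\ge1$ and real $W>0$, there are at most $\exp\bigl((k+2)W^{k/(k+1)}\bigr)$ $k$-dimensional partitions of weight at most $W$.
\end{lemma}
\begin{proof}
To such a partition $\pi$ attach the array $a(x)=\pi(x)-\max_i\pi(x+e_i)\ge0$. It determines $\pi$, by downward induction on $x_1+\cdots+x_k$, because $\pi$ is finitely supported. For each $i$, summation by parts gives
\[
 \sum_x(x_i+1)\,a(x)\le\sum_x(x_i+1)\bigl(\pi(x)-\pi(x+e_i)\bigr)=|\pi|\le W.
\]
So $\sum_x h(x)a(x)\le kW$, where $h(x)=\sum_i(x_i+1)$. For any $t>0$, the number of arrays $a:\NN^k\to\NN$ satisfying this inequality is at most $e^{tkW}\prod_{x}(1-e^{-th(x)})^{-1}$. The logarithm of this bound is
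\[
 tkW+\sum_{j\ge1}\frac1j\sum_{x\in\NN^k}e^{-jth(x)}
 =tkW+\sum_{j\ge1}\frac1{j(e^{jt}-1)^k}
 \le tkW+\frac{\zeta(k+1)}{t^k}.
\]
Take $t=W^{-1/(k+1)}$ and use $\zeta(k+1)<2$.
\end{proof}

\subsection{The size of the table and Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is correct by Proposition~\ref{prop:exact}. Put $\theta=(d-1)/(d+1)$. By Lemma~\ref{lem:face}, every face arising from an ideal of weight at most $N$ is a $(d-1)$-dimensional partition of weight at most $N^{d/(d+1)}$. Lemma~\ref{lem:growth}, with $k=d-1$ and $W=N^{d/(d+1)}$, allows at most $\exp((d+1)N^\theta)$ of these. A trace is determined by $d+1$ faces, so on any one shell the ideals of weight at most $N$ leave at most
\[
 \sigma=\exp\bigl((d+1)^2N^\theta\bigr)
\]
different traces. By \eqref{eq:invariant}, each stored key consists of two such traces and a weight. The table therefore never has more than $(N+1)\sigma^2$ entries.

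A key lists at most $N$ cells of $\{0,\ldots,N-1\}^{d+1}$, and a value counts sets of at most $N$ such cells, so it is at most $(N^{d+1}+1)^N$. Each entry thus occupies $O(dN\log(N+1))$ bits. Store the table as a plain list. An execution of line~\ref{line:extend}, of line~\ref{line:merge}, or of the final summation then costs at most $(dN)^{O(1)}\sigma^4$ bit operations, even if all pairs of entries are compared. There are $N^{d+1}+N+1$ executions in all. The shell $S_m$ is listed by scanning $\{0,\ldots,m\}^{d+1}$, which takes at most $N^{d+2}$ scanned cells over all rounds. The total cost is consequently at most
\[
 N^{d+2}(dN)^{O(1)}\sigma^4,
\]
with an absolute implied constant. Since $\theta\ge1/3$, we have $\log N\le3N^\theta$, and the logarithm of the total is $O(d^2N^\theta)$.
\end{proof}

\section{Discussion and limitations}\label{sec:discussion}
\paragraph{What is new.}
The inequality $(m+1)|F|\le N$ in Lemma~\ref{lem:face} is Bal's bound on an interior slice. He applies it in one direction at a time, at depths chosen near $N^{1/(d+1)}$. Each cut leaves behind a slab that is still unbounded in the other directions, and his recursion, floors and coupled families serve to count these slabs. The contribution here is to cut all $d+1$ directions at once, the height included, and to let the cut move. The region behind the boundary is then a cube, so the second inequality $|F|\le(m+1)^d$ is available, and the same transfer step works for every $m$. The scale $N^{1/(d+1)}$ is simply where the two inequalities cross; the algorithm never refers to it.

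Bal asks whether conditioning on rows alone can avoid the logarithm in his first bound. Algorithm~S is not a row-conditioning recursion in his sense, but it uses only slices parallel to the coordinate hyperplanes. Diagonals and interlacing are therefore not needed to remove the logarithm.

\paragraph{Limitations.}
Theorem~\ref{thm:main} proves the operation bound by a new algorithm; it is not a new analysis of Bal's Algorithms R and D. We have not implemented the sweep, and claim neither new coefficients nor a practical advantage over his program. The constant $C$ has not been optimised, and our bound for memory has the same form as that for time. We do not know whether the exponent $(d-1)/(d+1)$ can be lowered for $d\ge3$.

\end{document}
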